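\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title[Failure of the Hydrodynamic Limit for the Disordered ASEP]
{Failure of the Hydrodynamic Limit for the ASEP\\ in an Ergodic Medium in Dimension $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymmetric simple exclusion process (ASEP) on $\Z^d$ in a stationary ergodic random medium. Nearest neighbor jump rates are bounded below, and all rates are dominated by a deterministic kernel with finite moments of every order. For $d=1$, these assumptions are known to imply a quenched hydrodynamic limit in the Euler scaling, given by the entropy solution of a scalar conservation law. We prove that the corresponding statement is false in every dimension $d\ge2$. We construct such a medium, and a product initial measure with a step profile, for which the empirical measure has no limit, either quenched or annealed. The medium is a hierarchy of channels parallel to the drift, separated by nearly impermeable membranes. Along one sequence of scales a traffic jam fills almost all lanes, whereas along another it leaves a positive fraction of them almost empty.
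\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A driven lattice gas with one conserved quantity is expected to obey, at large scales, a scalar conservation law, see \cite{kl}. For the homogeneous asymmetric exclusion process this was proved in every dimension by Rezakhanlou \cite{rez}, whose argument uses the explicit product invariant measures of the model.

Quenched disorder in the jump rates usually destroys these measures. One still expects the disorder to average out, and to change only the flux function. For zero range processes with site disorder, where product invariant measures survive, this was shown in \cite{bfl}. For one-dimensional totally asymmetric exclusion with site disorder it is due to Sepp\"al\"ainen \cite{sep}.

In \cite{bgrs}, Bahadoran, Guiol, Ravishankar and Saada gave a general answer in dimension one. They proved a quenched hydrodynamic limit for attractive systems with bounded occupation in an \emph{arbitrary} stationary ergodic medium. For the exclusion process with random jump rates, they require only a uniform lower bound ensuring irreducibility, and domination by a kernel with finite third moment. No mixing of the medium and no knowledge of the invariant measures are needed. Their method is one-dimensional, and to our knowledge it has remained open whether the theorem extends to $d\ge2$, even for product initial measures.

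Here we show that it does not. In every dimension $d\ge2$ we construct a uniformly elliptic ergodic medium in which the empirical measure, started from a product measure, does not converge at all.

The medium consists of lanes parallel to the first axis, each carrying the same nearest neighbor ASEP. Lanes are grouped into channels, and a channel of level $k$ is essentially a pair of channels of level $k-1$, which exchange particles at a tiny rate $\eps_k$. At a sparse set of levels, the exchange passes through a one-way valve made of a few auxiliary lanes. The valve is balanced at a density close to $1/2$, and at low density it empties the first channel into the second. Let now a dilute gas run into a fully occupied half-space. At times of order $1/\eps_k$, the first channel has been emptied and essentially no jam forms in it. At much longer times the two channels have equilibrated, and the jam fills both.

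The main difficulty is to keep the gas moving. Infinitely many valves could separate it into full and empty regions, in which case the limit would exist and be trivial. Since the invariant measures are unknown after the first valve, we exclude this by a flux estimate that is uniform in the width and in the internal structure of a channel. It rests on a quantitative form of the macroscopic stability of Bramson and Mountford \cite{bm}, for which we give a short proof. Ellipticity is achieved by building the membranes from potential ramps, which carry an exponentially small current as in the reverse bias phase of \cite{bece}. Weakly coupled lanes with product invariant measures are studied in \cite{abbs}. The use of hierarchical media to defeat homogenization is in the spirit of \cite{bbt,zil}.

Our example has jumps of unbounded length, with superpolynomially small rates, and its rates do not depend on the first coordinate. It does not decide the cases of finite range jumps or of independent rates.

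Section~\ref{s2} contains the statement, and Section~\ref{s3} reduces it to channels. In Section~\ref{s4} we construct the flux of a channel, and in Section~\ref{s5} we study weakly coupled channels. The medium is built in Section~\ref{s6}, and the two limiting behaviors are established in Section~\ref{s7}.

\section{Definitions and Results}\label{s2}

Fix $d\ge2$, and write sites as $z=(x,y)\in\Z\times\Z^{d-1}$. A \emph{medium} is a family $c=(c(z,z'))$ of nonnegative rates. The exclusion process in this medium is the Markov process on $\{0,1\}^{\Z^d}$ with generator
\[
\mc Lf(\eta)=\sum_{z,z'}c(z,z')\,\eta(z)\big(1-\eta(z')\big)\big[f(\eta^{z,z'})-f(\eta)\big],
\]
where $\eta^{z,z'}$ is $\eta$ with the values at $z$ and $z'$ interchanged.

\begin{definition}\label{adm}
A random medium is \emph{admissible} if its law is invariant and ergodic under the translations of $\Z^d$ and, almost surely,
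\[
c(z,z')\ge\tfrac12\ \text{ if }|z-z'|=1,\qquad c(z,z')\le P(z'-z)\ \text{ for all }z\ne z',
\]
where $P$ is deterministic and $\sum_z|z|^nP(z)<\infty$ for every $n$.
\end{definition}

For $\kappa\in(0,1)$, let $\nu^\kappa$ be the product measure with density $\kappa$ on $\{x\le0\}$ and density $1$ on $\{x>0\}$. We denote by $\E^c$ the expectation for the process in the medium $c$ started from $\nu^\kappa$. The empirical measure in the Euler scaling is
\[
\pi^N_t=\frac1{N^d}\sum_{z\in\Z^d}\eta_{Nt}(z)\,\delta_{z/N}.
\]
Put $\alpha=\kappa/3$ and $X_N=\pi_1^N\big((-\alpha,10]\times(0,1]^{d-1}\big)$.

\begin{theorem}\label{main}
For every $d\ge2$ there exist an admissible random medium, a density $\kappa\in(0,1)$ and deterministic sequences $N_k,N_k'\to\infty$ such that, for almost every $c$,
\[
\limsup_{k\to\infty}\E^c[X_{N_k}]\le10+\tfrac56\alpha,\qquad
\liminf_{k\to\infty}\E^c[X_{N_k'}]\ge10+\tfrac9{10}\alpha .
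\]
In particular, $\pi_1^N$ does not converge in law for the vague topology, either for almost every fixed medium or after averaging over the medium.
\end{theorem}

The last assertion holds because $X_N$ is bounded and every limit point of $\pi^N_1$ is absolutely continuous, so that convergence in law would force $\E^c[X_N]$, or its average, to converge.

Throughout, $C$ denotes constants that depend only on $d$.

\section{Channels and Structure of the Proof}\label{s3}

A \emph{channel} $\Sigma$ is a finite set of $\ell$ \emph{lanes} $y\in\Z^{d-1}$, together with rates $q(y,y')\ge0$. In the associated exclusion process, a particle at $(x,y)$ attempts to jump
\begin{equation}\label{rates}
\text{to }(x+1,y)\text{ at rate }2,\quad\text{to }(x-1,y)\text{ at rate }1,\quad\text{to }(x,y')\text{ at rate }q(y,y').
\end{equation}
A \emph{boundary lane} is one that has a neighbor in $\Z^{d-1}$ outside the channel. The sites with first coordinate $x$ form the \emph{column} $x$, whose density is $\bar\eta(x)=\ell^{-1}\sum_y\eta(x,y)$. Let $Q_t(x)$ be the net number of jumps from column $x$ to column $x+1$ up to time $t$, divided by $\ell$. The \emph{height} is defined by
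\begin{equation}\label{height}
h_t(0)=Q_t(0),\qquad h_t(x-1)-h_t(x)=\bar\eta_t(x),
\end{equation}
so that $h_t=h_0+Q_t$. For the process started from the restriction of $\nu^\kappa$, set
\[
m(\Sigma,N)=\frac1N\sum_{-\alpha N<x\le10N}\E\,\bar\eta_N(x).
\]
Our scales are
\[
\eps_k=\exp(-k^{20}),\qquad N_k=\lceil\kappa^{-3}/\eps_k\rceil,\qquad N'_k=\lceil e^k/\eps_k\rceil .
\]
Theorem~\ref{main} follows at once from the next statement.

\begin{proposition}\label{structure}
There exist $\kappa$, channels $\Sigma_k$, an infinite set $\mc K\subset\mathbb N$ and an admissible medium of the form \eqref{rates} such that, as $k\to\infty$ in $\mc K$:
\begin{enumerate}[(a)]
\item almost surely, $\E^c[X_N]-m(\Sigma_k,N)\to0$ for $N=N_k$ and for $N=N_k'$;
\item $\liminf m(\Sigma_k,N_k')\ge10+\frac9{10}\alpha$;
\item $\limsup m(\Sigma_k,N_k)\le10+\frac56\alpha$.
\end{enumerate}
\end{proposition}

Processes are always coupled through common Poisson clocks, one for each ordered pair of sites. A \emph{discrepancy} of $(\eta,\zeta)$ is a site where they differ, and its sign is that of $\eta-\zeta$. A common clock creates no discrepancy: it may move one along its pair of sites, or annihilate two of opposite signs. A discrepancy jumps to each adjacent column at rate at most $3$, and the difference of the currents of $\eta$ and $\zeta$ is the signed current of discrepancies. Two consequences are recorded in the Appendix.

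\section{Flux of a Channel}\label{s4}

Let $p\in(0,1]$. A channel is \emph{$p$-connected} if $q(y,y')+q(y',y)\ge p/\ell$ for all $y\ne y'$. The estimates of this section depend on the channel only through $p$. Given $t\ge1/p$, let $I$ be an interval of length at most $100t$, and let $I^+$ be its $10t$-neighborhood.

\begin{lemma}[Comparison]\label{comp}
Let $h,h'$ be the heights of two processes in a $p$-connected channel. For each $s\le t$,
\[
\max_I(h_s-h'_s)\le\max_{I^+}(h_0-h'_0)+Z,\qquad\text{with }\E Z^2\le Ct/p .
\]
\end{lemma}

\begin{proof}
Change the second initial configuration so that it agrees with the first outside $I^+$, keeping its height on $I^+$. By Lemma~\ref{speed}, the resulting change of $h'_s$ on $I$ is at most $C$ in $L^2$. There are now at most $C\ell t$ discrepancies, and $\Delta_0=\ell(h_0-h_0')$ attains its maximum $\Delta^*$ in $I^+$.

List the discrepancies from left to right, putting the positive ones first within each column. Let $S_0$ be the value of $\Delta_s=\ell(h_s-h'_s)$ far to the left, which does not depend on $s$. Let $S_i$ be $S_{i-1}$ minus the sign of the $i$-th discrepancy. The sequence $(S_i)$ contains all the values of $\Delta_s$. The area $A_s=\sum_i(S_i-\Delta^*)^+$ satisfies
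\[
A_0=0,\qquad A_s\ge\tfrac12\big((\max\Delta_s-\Delta^*)^+\big)^2 .
\]

We regard an annihilation across two columns as a jump followed by an annihilation within a column. The latter deletes two terms of $(S_i)$, and other moves within a column change nothing. A jump to another column acts on the list by adjacent transpositions. Only the transposition $(+,-)\to(-,+)$ can increase the area, and by at most $2$. By our ordering, it occurs only when a positive discrepancy jumps right past the negative ones \emph{of its own column}, or a negative one jumps left past the positive ones of its own column. Hence, if $n^\pm_x$ count the discrepancies in column $x$,
\[
\E A_s\le12\int_0^s\E\sum_xn_x^+n_x^-\,ds' .
\]
Two opposite discrepancies in the same column annihilate when either of the two clocks between them rings. Thus annihilations occur at rate at least $(p/\ell)\sum_xn_x^+n_x^-$. Their total number is at most $C\ell t$, so $\E A_s\le C\ell^2t/p$.
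\end{proof}

\begin{proposition}\label{flux}
To each $p$-connected channel corresponds a function $G:[0,1]\to[-3,3]$, its \emph{flux}, with the following property. For every initial configuration, every $r\in[0,1]$ and every $s\le t$, there is $Z\ge0$ with $\E Z\le Ct(pt)^{-1/8}$ such that, for all $x\in I$,
\[
\min_{x'\in I^+}\big(h_0(x')+rx'\big)-Z\;\le\; h_s(x)+rx-G(r)s\;\le\;\max_{x'\in I^+}\big(h_0(x')+rx'\big)+Z .
\]
Moreover, $G$ is $10$-Lipschitz.
\end{proposition}

\begin{proof}
By Lemma~\ref{comp}, it suffices to treat one deterministic configuration with $|h_0(x)+rx|\le1$ for all $x$. Put $\gamma_s=\E h_s(0)$. Comparison with a translate gives $|\E h_s(x)+rx-\gamma_s|\le C\sqrt{t/p}$.

Split $[0,s]$ into $n=\lceil\sqrt{pt}\,\rceil$ equal intervals, and resample the clocks in one of them. At the end of that interval, the two heights differ at each bond by at most the number of rings there divided by $\ell$. The maximum over $Ct$ bonds has $L^2$ norm at most $C(t/n+\log t)\le C\sqrt{t/p}$. By Lemma~\ref{comp}, the same bound holds for the resulting change of $h_s(x)$. The Efron--Stein inequality gives $\operatorname{Var}h_s(x)\le Cnt/p\le Ct^2(pt)^{-1/2}$. Since heights are $1$-Lipschitz, a grid of $\lceil(pt)^{1/8}\rceil$ points yields
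\begin{equation}\label{conc}
\E\max_{x\in I}|h_s(x)+rx-\gamma_s|\le Ct(pt)^{-1/8}.
\end{equation}

By the Markov property, \eqref{conc} and Lemma~\ref{comp}, we have $|\gamma_{t+s}-\gamma_t-\gamma_s|\le Ct(pt)^{-1/8}$ for $s\le t$. Splitting an integer $j$ repeatedly into halves and summing a geometric series, we obtain
\[
\Big|\frac{\gamma_{jt}}{jt}-\frac{\gamma_t}t\Big|\le C(pt)^{-1/8}\qquad\text{for all }j\ge1 .
\]
As $\gamma$ is $3$-Lipschitz, $\gamma_t/t$ converges to some $G(r)\in[-3,3]$, and $|\gamma_s-G(r)s|\le Ct(pt)^{-1/8}$ for $1/p\le s\le t$. For $s\le1/p$ this bound is trivial. This proves the first assertion. For the second, apply the first with another slope $r'$ and $I=\{0\}$, and let $s=t\to\infty$.
\end{proof}

The flux is explicit for the following building blocks.

\begin{definition}\label{plain}
A channel is \emph{plain}, with parameter $p$ and potential $V\ge0$, if
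\[
q(y,y')=\big(\mathbf 1_{\{|y-y'|=1\}}+p/\ell\big)\min\{1,2^{V(y)-V(y')}\},
\]
where $V$ varies by at most $1$ between neighbors and is positive on boundary lanes. Its \emph{ramp fraction} $f$ is the proportion of lanes with $V>0$.
\end{definition}

A plain channel is $p$-connected. Consider the product measures whose lane densities $\rho_y$ have odds proportional to $2^{-V(y)}$. They are invariant for the longitudinal jumps and reversible for the transverse ones, and they realize every mean density $r$. Applying Proposition~\ref{flux} to them gives $G(r)=\ell^{-1}\sum_y\rho_y(1-\rho_y)$. Therefore
\begin{equation}\label{Gplain}
|G(r)-r(1-r)|\le2f .
\end{equation}

\section{Replacement Lemma and Weakly Coupled Channels}\label{s5}

Consider six disjoint $p$-connected channels $\Sigma^1,\dots,\Sigma^6$, called \emph{components}, with $\ell_i$ lanes and fluxes $G_i$. Put $v_i=\ell_i/\ell_1$. Given $\eps>0$ and nonnegative numbers $(a_{ij})_{i\ne j}$, let $\Sigma^\circ$ be their union, with the additional rates
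\begin{equation}\label{weak}
q(y,y')=\eps\,a_{ij}\frac{\ell_1}{\ell_i\ell_j},\qquad y\in\Sigma^i,\ y'\in\Sigma^j,\ i\ne j .
\end{equation}
The total additional rate into and out of a site is at most $\Lambda\eps$, where
\[
\Lambda=\max\Big\{1,\max_iv_i^{-1}\sum_j(a_{ij}+a_{ji})\Big\}.
\]
Each component has its own density $\bar\eta^i$, current $Q^i$ and height $h^i$, the last defined by \eqref{height}. The additional jumps give to $\bar\eta^i(x)$ the drift $\eps F_i(\bar\eta^1(x),\dots,\bar\eta^6(x))$, where
\begin{equation}\label{ode}
F_i(u)=\frac1{v_i}\sum_{j\ne i}\big[a_{ji}u_j(1-u_i)-a_{ij}u_i(1-u_j)\big].
\end{equation}

Proposition~\ref{flux} controls only spatial averages of the densities, which is not enough for the quadratic terms of $F$. These terms involve only the set $\mc N$ of indices $i$ such that $a_{ij}\ne a_{ji}$ for some $j$. We assume that \emph{the components in $\mc N$ are plain with parameter $p$}. Let $\vartheta$ be the maximum of $p$, $\Lambda\eps$ and the ramp fractions of these components. Below, $\varpi$ denotes nondecreasing functions that depend only on $d$ and vanish at $0^+$.

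\begin{lemma}[Replacement lemma]\label{repl}
If the initial law is invariant under translations in $x$, then for $i\in\mc N$ and $L>0$,
\[
\E Q_L^i(0)\le\int_0^L\E\big[\bar\eta^i_s(0)(1-\bar\eta_s^i(0))\big]ds+L\,\varpi(\vartheta+1/L).
\]
\end{lemma}

\begin{proof}
Take any sequence of such systems with $\vartheta+1/L\to0$. Consider the law of the configuration at a uniform time in $[0,L]$, seen from a uniform lane of $\Sigma^i$. Each of its limit points is translation invariant on $\Z^d$, and is stationary for the nearest neighbor ASEP with longitudinal rates $2,1$ and transverse rates $1$. By Theorem~\ref{liggett}, it is a mixture of Bernoulli measures, with some mixing law $\chi$. Along the corresponding subsequence, $\E Q^i_L(0)/L\to\int\rho(1-\rho)\,\chi(d\rho)$.

Let $w_n$ be the density of column $0$ in a cube of $n^{d-1}$ lanes around the chosen lane. The averaged expectation of $w_n(1-w_n)$ has the same limit, if we let $n\to\infty$ afterwards. The average of $w_n$ over the chosen lane is $\bar\eta^i(0)+o(1)$, so Jensen's inequality concludes the proof.
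\end{proof}

\begin{proposition}\label{glue}
Let $u$ solve $\dot u=F(u)$ in $[0,1]^6$, and start $\Sigma^\circ$ from the product measure with density $u_i(0)$ in $\Sigma^i$. For $M\ge1$, $t\le M/\eps$ and every $i$,
\[
\big|\E\bar\eta^i_t(0)-u_i(\eps t)\big|+\eps\Big|\E Q^i_t(0)-\int_0^tG_i(u_i(\eps s))\,ds\Big|\le\mc E(M),
\]
where $\mc E(M)=e^{C\Lambda M}\big((\eps/p)^{1/20}+\mathbf 1_{\{\mc N\ne\emptyset\}}\varpi(\vartheta)\big)$.
\end{proposition}

\begin{proof}
Let $L=c_0/(\Lambda\eps)$, where $c_0\le1$ is a small constant chosen below. We may suppose that $pL$ is large, since otherwise the estimate is trivial. We first work on the time interval $[0,L]$, with any initial law that is invariant under translations in $x$.

Put $n=\lceil(pL)^{1/20}\rceil$, $\tau=L/n$ and $J_m=\{|x|\le20L-10m\tau\}$. Note that $\Lambda\eps\tau\le1/n$. Define
\[
D_i(s)=\max_{x\in J_{\lceil s/\tau\rceil}}\Big|h^i_s(x)+u_i(\eps s)x-\int_0^sG_i(u_i(\eps s'))\,ds'\Big|,
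\]
\[
\mc D(s)=\sum_i\E D_i(s),\qquad \mc D^*=\sup_{s\le L}\mc D(s),\qquad R(s)=\sum_{i\in\mc N}\E\big(\bar\eta_s^i(0)-u_i(\eps s)\big)^2 .
\]

\emph{Step 1: one short interval.} Fix $s_0=m\tau$ and $s\in(s_0,s_0+\tau]$. Let $\tilde h^i$ be the height obtained by running $\Sigma^i$ in isolation from time $s_0$. Let $\sigma(x)$ be the net number of particles brought to column $x$ of $\Sigma^i$ by the additional jumps during $(s_0,s]$, divided by $\ell_i$. Conservation of mass gives
\begin{equation}\label{split}
h_s^i(x)=\tilde h^i_s(x)+q^i(x)-\sum_{0<x'\le x}\sigma(x'),
\end{equation}
where $q^i(x)$ is the difference of the two currents, and the sum is oriented when $x<0$. Cut $J_m$ into at most $Cn$ blocks of length $\tau$. Let $Y$ be the maximum, over the blocks, of the number of rings of additional clocks involving $\Sigma^i$, divided by $\ell_i$. These numbers are Poisson, so $\E Y\le C(\tau/n+n)$.

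To $\tilde h^i$ we apply Proposition~\ref{flux} on each block, with $r=u_i(\eps s_0)$. The errors have total mean at most $Cn\tau(p\tau)^{-1/8}$. Replacing $G_i(r)(s-s_0)$ by the integral of $G_i(u_i)$ costs at most $C\tau/n$.

Each additional jump creates one discrepancy between the two evolutions, possibly annihilated at once, and $q^i$ is their signed current. Those that travel at most $10\tau$ contribute at most $CY$ to $\max_{J_{m+1}}|q^i|$. The others contribute at most $CLe^{-\tau/C}\le Cn$ in mean.

It remains to compare the sum in \eqref{split} with $x(u_i(\eps s)-u_i(\eps s_0))$. Up to an error $Y+C\tau/n$, it suffices to do so at the endpoints of the blocks. At each of them, the sum differs from its compensator by a martingale of variance at most $C\Lambda\eps\tau L\le C\tau$. Next, $F_i(w)-F_i(u)$ is a linear form in $w-u$, with coefficients bounded by $\Lambda$, plus
\[
v_i^{-1}\sum_j(a_{ij}-a_{ji})(w_i-u_i)(w_j-u_j).
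\]
Summed over $x'$, the linear part is at most $2\Lambda\sum_jD_j$. The maximal sum of the quadratic part has mean at most $C\Lambda LR$. Since $\sqrt\tau\le\tau(p\tau)^{-1/8}$, we arrive at
\[
\mc D(s)\le\mc D(s_0)+C\Big(\frac\tau n+n\tau(p\tau)^{-1/8}\Big)+C\Lambda\eps\int_{s_0}^s\big(\mc D(s')+LR(s')\big)ds' .
\]
Adding up the $n$ intervals,
\begin{equation}\label{boot}
\mc D^*\le\mc D(0)+CL(pL)^{-1/20}+Cc_0\mc D^*+Cc_0\int_0^LR(s)\,ds .
\end{equation}

\emph{Step 2: the quadratic terms.} Let $i\in\mc N$. Insert the identity
\[
w(1-w)=u(1-u)+(1-2u)(w-u)-(w-u)^2
\]
in Lemma~\ref{repl}. By translation invariance, $|\E\bar\eta^i_s(0)-u_i(\eps s)|\le2\mc D^*/L$. By \eqref{Gplain}, $\E Q^i_L(0)\ge\int_0^Lu_i(1-u_i)\,ds-\mc D^*-2\vartheta L$. As $1/L\le\vartheta/c_0$, it follows that
\[
\int_0^LR(s)\,ds\le C\mc D^*+L\varpi(\vartheta).
\]
The constants $C$ here and in \eqref{boot} do not depend on $c_0$. For $c_0$ small we thus get
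\begin{equation}\label{short}
\mc D^*\le2\mc D(0)+CL\big((pL)^{-1/20}+\mathbf 1_{\{\mc N\ne\emptyset\}}\varpi(\vartheta)\big).
\end{equation}

\emph{Step 3: iteration.} For the product initial law, $\mc D(0)\le C\sqrt L$. Restart at time $L$, resetting the currents to zero. Since $J_0$ is covered by a bounded number of translates of $J_n$, the new value of $\mc D(0)$ is at most $C\mc D^*$. Applying \eqref{short} on $\lceil\Lambda M/c_0\rceil$ consecutive intervals proves the proposition.
\end{proof}

\section{Construction of the Medium}\label{s6}

\subsection{The valve}
Let $\kappa$ be small, and put $\mu=\kappa^5$ and $\beta=\mu^2$. The \emph{valve matrix} is $a_{ij}=\beta+\hat a_{ij}$, where
\[
\hat a_{13}=\hat a_{31}=\hat a_{24}=\hat a_{42}=\hat a_{36}=\hat a_{64}=1,
\]
and the only other nonzero entries are $\hat a_{43},\hat a_{45},\hat a_{56}$. We choose these, and a number $r_*$, so that
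\[
u^*=(r_*,r_*,\tfrac12,\tfrac12,\tfrac12,1-\mu)
\]
is a zero of $F$. This condition does not involve the $v_i$. The equations $F_1=0$ and $F_2=0$ coincide, and give $r_*=\frac12+O(\beta)$. The equations $F_3=0$, $F_6=0$ and $F_5=0$ then give, in turn,
\[
\hat a_{43}=2\mu+O(\beta),\qquad\mu\,\hat a_{56}=1-2\mu+O(\beta),\qquad\hat a_{45}=2-4\mu+O(\beta).
\]
The last equation follows from $\sum_iv_iF_i=0$. For small $\kappa$ all entries are nonnegative, $\hat a_{43}\le3\mu$, $\hat a_{45}\le2$ and $r_*\in(\frac13,\frac23)$. Note that $\mc N=\{3,4,5,6\}$.

\begin{lemma}\label{valve}
Take the valve matrix, with $v_1=v_2=1$ and $v_3,\dots,v_6\le\kappa^2$.
\begin{enumerate}[(i)]
\item For each $r\in[0,1]$, there is a zero $u\in[0,1]^6$ of $F$ with $\sum v_iu_i=r\sum v_i$. Its coordinates $u_1,u_2$ lie on the same side of $r_*$.
\item The solution of $\dot u=F(u)$ with $u(0)=(\kappa,\dots,\kappa)$ satisfies $u_1(t_0)\le C\kappa^2$ for some $t_0\le1/\kappa$.
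\end{enumerate}
\end{lemma}

\begin{proof}
(i) The flow preserves the compact convex set of vectors in $[0,1]^6$ with the given mass, so a zero exists by Brouwer's theorem. Let $A=\{i:u_i>u_i^*\}$. The net outflow
\[
\sum_{i\in A,\,j\notin A}\big[a_{ij}u_i(1-u_j)-a_{ji}u_j(1-u_i)\big]
\]
vanishes at both $u$ and $u^*$. Each term is strictly increasing in $u_i$ and decreasing in $u_j$. Hence $A$ is empty or contains all indices.

(ii) Conservation of mass gives $u_1,u_2\le3\kappa$. Since $v_3\dot u_3\le u_1-u_3+C\mu$, also $u_3\le4\kappa$. Let $U_i$ be the average of $u_i$ over $[0,1/\kappa]$. The average net outflow from any set of indices is at most $3\kappa^2$, and the terms containing $\beta$ or $\hat a_{43}$ are $O(\kappa^2)$. Applying this to $\{4,5,6\}$, $\{5,6\}$, $\{1,3\}$ and $\{1\}$, we find
\begin{align*}
U_4&\le U_2+U_3+C\kappa^2\le C\kappa,&U_6&\le3U_4+U_3+C\kappa^2\le C\kappa,\\
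U_3&\le4\kappa U_6+C\kappa^2\le C\kappa^2,&U_1&\le U_3+C\kappa^2\le C\kappa^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Membranes}

\begin{definition}
A channel is \emph{$s$-sealed} if there is a function $W\ge0$ on its lanes with the following properties, where $S=\{W>0\}$ is called the \emph{membrane}:
\begin{enumerate}[(i)]
\item $W\ge s$ on the boundary lanes;
\item $2^{-W(y)}q(y,y')$ is symmetric in $y,y'\in S$;
\item $\sum_{y'\notin S}q(y',y)\le4d\,2^{-W(y)}$ for $y\in S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{seal}
Let $\zeta$ be an exclusion process in a system that contains an $s$-sealed channel with $\ell$ lanes, and has no further jumps to or from its membrane. If the membrane is initially empty, then on every boundary lane
\[
\E\zeta_t(x,y)\le C\ell(1+t)^22^{-s/2}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the process on $\Z\times S$ alone, started from the product measure with odds $2^{s/2-W(y)}$. It is stationary by (ii), and $\E\xi_t\le2^{-s/2}$ on the boundary lanes. A positive discrepancy of $(\zeta,\xi)$ is created only when a particle enters the membrane at a site that is empty for $\xi$. By (iii), this happens at mean rate at most $4d\,2^{-W(y)}2^{W(y)-s/2}$ per site. Sum over times, lanes and columns of creation. Since discrepancies jump at a bounded rate, the probabilities of reaching column $x$ from the various columns add up to at most $C(1+t)$.
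\end{proof}

\subsection{The hierarchy}
Put $\lambda=2^{1/(d-1)}$, $b_k=k^{22}$ and $p_k=\beta\eps_k$. The construction depends on a large integer $k_0$, on a set $\mc K$ of \emph{active} levels, and on numbers $\phi_k\ge k^{-2}$ with $\sum_{k>k_0}\phi_k\le1$.

The lanes of $\Sigma_k$ form a box. The channel $\Sigma_{k_0}$ is plain with parameter $p_{k_0}$, on a cube of side $\lceil\lambda^{k_0}\rceil$. Its potential equals $b_{k_0+1}$ on the boundary and decreases inwards by one per layer, until it vanishes.

For $k>k_0$, let $\Sigma^1,\Sigma^2$ be two copies of $\Sigma_{k-1}$, placed side by side along a coordinate axis of $\Z^{d-1}$. The axes are used cyclically. Surround their union by four nested frames $\Sigma^3,\dots,\Sigma^6$, each made of $\lceil\phi_k\lambda^k\rceil$ layers. The frames are plain with parameter $p_{k-1}$. Their potential $V$ equals $b_k$ on their first and last layers, except on the outermost layer of $\Sigma^6$, where it equals $b_{k+1}$. Away from these layers it decreases by one per layer, until it vanishes. The sides of the resulting box are comparable to $\lambda^k$, and $v_3,\dots,v_6$ are comparable to $\phi_k$.

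Let $a$ be the valve matrix if $k\in\mc K$, and $a_{ij}=v_iv_j$ otherwise. This defines a channel $\Sigma_k^\circ$ and a constant $\Lambda_k$ as in Section~\ref{s5}. Our choices will ensure $\Lambda_k\le k$. Let $W_k=(V-b_k)^+$ on $\Sigma^6$, and $W_k=0$ elsewhere. We obtain $\Sigma_k$ from $\Sigma_k^\circ$ by two changes:
\begin{itemize}
\item the rates \eqref{weak} are multiplied by $\min\{1,2^{W_k(y)-W_k(y')}\}$;
\item the rate $1$ is added between neighboring lanes of different components.
\end{itemize}

The following properties hold by induction, for $k_0$ large.
\begin{enumerate}[(H1)]
\item $\Sigma_k$ is $p_k$-connected, because for each pair of lanes one of the two factors above equals $1$.
\item $\Sigma_k$ is $(k+1)^{21}$-sealed, with the function $W_k$. The frames and $\Sigma_{k_0}$ are sealed by their potentials. Thus all six components are $k^{21}$-sealed, and their membranes occupy a fraction at most $Ck^{22}\lambda^{-k}$ of $\Sigma_k$.
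\item Neighboring lanes have rates in $[\frac12,2]$. Any other rate introduced at level $j$ is at most $\eps_{j-1}$, and joins lanes at distance at most $C\lambda^j$. So the rates of $\Sigma_k$ and $\Sigma_k^\circ$ are dominated by $P(z)=C\exp(-\log^2|z|)$.
\end{enumerate}

\begin{lemma}\label{ideal}
Let $1\le M\le k^{16}$ and $t\le T=M/\eps_k$. If $\eta$ and $\eta^\circ$ evolve in $\Sigma_k$ and $\Sigma_k^\circ$ from the same configuration, then the expected proportion of sites with $|x|\le20T$ at which $\eta_t\ne\eta_t^\circ$ is at most $Ck^{39}\lambda^{-k}$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the membranes of the six components. Let $\zeta$ start from the same configuration with $S$ emptied. It uses the internal rates of the components, and the rates \eqref{weak} only between lanes outside $S$. We compare both $\eta$ and $\eta^\circ$ with $\zeta$, by Lemma~\ref{L1} with $N=T$. The initial error is at most $|S|$ per column. The omitted rates of type \eqref{weak} contribute at most $C\Lambda_kM|S|$ per column. The omitted nearest neighbor jumps start from boundary lanes of the components. By Lemma~\ref{seal}, they contribute at most $C4^kT^32^{-k^{21}/2}\le C$ per column. Now use (H2) and $\Lambda_k\le k$.
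\end{proof}

\subsection{Persistence of the flux}
Let $G^{(k)}$ be the flux of $\Sigma_k$, and write $\mc E_k(M)$ for the error of Proposition~\ref{glue} for $\Sigma_k^\circ$. Put $\delta=\alpha/100$ and
\[
\Gamma(r)=\min\{(1-r_*)r,\ r_*(1-r)\}\le r(1-r).
\]

\begin{proposition}\label{persist}
One can choose $k_0$, an infinite set $\mc K$ and the $\phi_k$ so that $G^{(k)}\ge\Gamma-\delta$ for all $k\ge k_0$. Moreover, Lemma~\ref{valve} applies at every active level, and $\mc E_k(1/\kappa)\to0$ along $\mc K$.
\end{proposition}

\begin{proof}
Let $\delta_k=\max(\Gamma-G^{(k)})^+$. By \eqref{Gplain}, $\delta_{k_0}\to0$ as $k_0\to\infty$. Fix $k>k_0$ and $r\in[0,1]$. Take a zero $u$ of $F$ with mean density $r$: the one of Lemma~\ref{valve}(i) if $k$ is active, and $(r,\dots,r)$ otherwise. Start from the corresponding product measure, and compute the mean current up to time $M/\eps_k$, where $1/\beta\le M\le k^{16}$. Proposition~\ref{flux} for $\Sigma_k$, Lemma~\ref{ideal} and Proposition~\ref{glue} give
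\[
\Big|G^{(k)}(r)-\frac{\sum_iv_iG_i(u_i)}{\sum_iv_i}\Big|\le C(\beta M)^{-1/8}+Ck^{39}\lambda^{-k}+\mc E_k(M).
\]
Here $G_1=G_2=G^{(k-1)}$. The function $\Gamma$ is affine between $u_1$ and $u_2$, and $|r-(u_1+u_2)/2|\le C\phi_k$. Consequently
\begin{equation}\label{rec}
\delta_k\le\delta_{k-1}+C\phi_k+C(\beta M)^{-1/8}+Ck^{39}\lambda^{-k}+\mc E_k(M).
\end{equation}

At a level that is not active, take $\phi_k=k^{-2}$ and $M=k^{16}$. Then $\Lambda_k\le C$, $\mc N=\emptyset$ and $\eps_k/p_{k-1}\le\beta^{-1}e^{-k^{19}}$. So the increment in \eqref{rec} is at most $C\beta^{-1}k^{-2}$.

At the $j$-th active level, take $\phi_k=\phi=2^{-j}\phi_*$ and $M=\beta^{-1}\phi^{-8}$, where $\phi_*$ is so small that $v_3,\dots,v_6\le\kappa^2$. For fixed $j$, the constant $\Lambda_k$ is bounded independently of the position $k$ of this level, while $\vartheta\to0$ as $k\to\infty$. Hence $\mc E_k(M)\to0$. We choose $k$ beyond the previous active level, and so large that $\mc E_k(M)\le\phi$, $\phi\ge k^{-2}$, $\Lambda_k\le k$ and $M\le k^{16}$. The increment in \eqref{rec} is then at most $C\phi$.

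The sum of $\delta_{k_0}$ and all the increments is at most $\delta$ if $\phi_*$ is small and $k_0$ is large.
\end{proof}

\subsection{The ergodic medium}
For $k\le j$, mark the copies of $\Sigma_k$ inside $\Sigma_j$, and call them \emph{$k$-blocks}. Translate $\Sigma_j$ so that a uniform lane sits at the origin, and take a weak limit point, as $j\to\infty$, of the law of the rates and marks. This law is stationary. The origin lies outside the $k$-blocks with probability at most $C\sum_{i>k}\phi_i$. So, almost surely, every lane belongs to a $k$-block for all large $k$, every $k$-block carries the rates of $\Sigma_k$, and it is one of the two copies inside a $(k+1)$-block.

Choose an ergodic component having these almost sure properties. Through \eqref{rates} it defines a random medium on $\Z^d$, which is admissible by (H3).

\section{Two Different Limit Points}\label{s7}

We now prove the three parts of Proposition~\ref{structure}.

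\subsection{Reduction to one channel}
Let $N$ be $N_k$ or $N'_k$. Let $\zeta$ evolve in the $k$-blocks, each in isolation, starting from $\eta_0$ with their membranes and all other lanes emptied. We compare $\eta$ with $\zeta$ by Lemma~\ref{L1}.

For fixed $j\le k$, the lanes outside the $k$-blocks lie outside the $j$-blocks. The density of the latter lanes exists by the ergodic theorem, and tends to $0$ as $j\to\infty$. Together with (H2), this shows that the initial error is $o(N^d)$ almost surely. The omitted nearest neighbor jumps contribute $o(N^d)$ by Lemma~\ref{seal}. The other omitted jumps out of the blocks belong to levels $j>k$, and contribute at most
\[
CN^{d+1}\sum_{j>k}j\eps_j\lambda^{(d+1)j}=o(N^d).
\]
Likewise, $\zeta$ is within $o(N^d)$ of the process in the isolated $k$-blocks started from $\eta_0$. These blocks have diameter $o(N)$ and fill almost all of $(0,N]^{d-1}$. This proves (a).

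\subsection{The scales $N_k'$: a full jam}
Let $N=N_k'$, so that $p_kN\to\infty$. On $\{|x|\le20N\}$, the initial height is uniformly within $C\sqrt N$, in mean, of $N\psi_0(x/N)$, where $\psi_0(x)=\min\{-\kappa x,-x\}$. Let $\psi$ be a mollification of $\psi_0$ with $|\psi-\psi_0|\le\delta$, and put
\[
\Psi_s(x)=N\psi\Big(\frac{x+\alpha s}N\Big)+\alpha s .
\]
The slope $r=-\partial_x\Psi$ lies in $[\kappa,1]$. Since $\alpha=\kappa/3$ and $r_*\in(\frac13,\frac23)$, Proposition~\ref{persist} gives
\[
\partial_s\Psi=\alpha(1-r)\le\Gamma(r)\le G^{(k)}(r)+\delta .
\]

Fix an integer $n$ and put $t=N/n$. Let $H_j$ be the minimum of $h_{jt}-\Psi_{jt}$ over $|x|\le20N-10jt$. Cut the next window into at most $Cn$ intervals $I$ of length $t$. On $[jt,(j+1)t]\times I^+$, the function $\Psi$ is affine up to an error $C\|\psi''\|_\infty t^2/N$. Proposition~\ref{flux}, with the corresponding slope, yields
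\[
\E H_{j+1}\ge\E H_j-\delta t-C\|\psi''\|_\infty t^2/N-Cnt(p_kt)^{-1/8}.
\]
Sum over $j$, and let $k\to\infty$ and then $n\to\infty$. As $\Psi_N(-\alpha N)\ge(\alpha-\delta)N$, we get
\[
\liminf_{k\to\infty}N^{-1}\E h_N(\lfloor-\alpha N\rfloor)\ge\alpha-3\delta .
\]
Comparing with the full configuration by Lemma~\ref{speed}, we have $\E h_N(10N)=-10N+o(1)$. Hence $\liminf m(\Sigma_k,N)\ge10+\alpha-3\delta$, which proves (b).

\subsection{The scales $N_k$: a partial jam}
Let $k\in\mc K$ and $N=N_k$. By Lemma~\ref{ideal} we may work in $\Sigma_k^\circ$. Let $t_0$ be given by Lemma~\ref{valve}(ii), and put $T_0=t_0/\eps_k\le\kappa^2N$. Compare with the process started from the constant density $\kappa$. By Lemma~\ref{speed} and Propositions~\ref{glue} and~\ref{persist},
\begin{equation}\label{emptied}
\E\bar\eta^1_{T_0}(x)\le C\kappa^2+o(1)\qquad\text{uniformly in }x\le-10\kappa^2N .
\end{equation}

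We bound the expected number of particles of $\Sigma^1$ in the columns $(-\alpha N,10N]$ at time $N$, counting in units of $\ell_1$. Put $J=[-10N,10N]$. Only $o(N)$ of these particles have ever been outside $J$. Indeed, particles jump between columns at rate at most $3$, and the mean density of holes near column $10N$ is exponentially small by Lemma~\ref{speed}. Each of the remaining particles is of one of three kinds.
\begin{itemize}
\item It was in $\Sigma^1$ at time $T_0$. By \eqref{emptied}, these contribute at most $(10+C\kappa^2+o(1))N$.
\item It was in $\Sigma^3$ at time $T_0$. These contribute at most $Cv_3N\le C\kappa^2N$.
\item It entered $\Sigma^1\cup\Sigma^3$ later. The entrance rate per column is at most $\eps_k(8\beta+\hat a_{43})\le C\mu\eps_k$. So these contribute at most $C\mu\eps_kN^2\le C\kappa^2N$.
\end{itemize}
The total is at most $(10+C\kappa^2+o(1))N$, where $C$ does not depend on $\kappa$. We fix $\kappa$ so small that $C\kappa^2\le\alpha/2$. The component $\Sigma^1$ contains at least one third of the lanes, and the density in the others is at most $1$. Therefore
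\[
\limsup_{k\to\infty}m(\Sigma_k,N_k)\le10+\alpha-\frac13\cdot\frac\alpha2 .
\]
This proves (c), and with it Theorem~\ref{main}.\qed

\appendix
\section{Auxiliary results}

\begin{lemma}\label{speed}
Let $t\ge1$. Suppose that two processes in the same channel agree initially on all columns within distance $10t-2$ of an interval $I$. Let $Z$ be the number of discrepancies that come within distance $1$ of $I$ by time $t$, divided by $\ell$. Then $\|Z\|_{L^2}\le Ce^{-t/C}$.
\end{lemma}

\begin{proof}
The number of jumps of a discrepancy between columns is dominated by a Poisson variable of mean $6t$. So one that starts at distance $10t+j$ arrives with probability at most $Ce^{-(t+j)/C}$. Apply Minkowski's inequality.
\end{proof}

\begin{lemma}\label{L1}
Let $\eta$ and $\zeta$ be exclusion processes with rates $c\ge c'$, dominated by the kernel $P$ of {\rm(H3)}. For $N\ge1$, put $w(z)=(1+|z|/N)^{-d-1}$ and $\|\eta-\zeta\|=\sum_zw(z)|\eta(z)-\zeta(z)|$. Then, for $t\le N$,
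\[
\E\|\eta_t-\zeta_t\|\le C\,\E\|\eta_0-\zeta_0\|+C\int_0^t\sum_{z,z'}(c-c')(z,z')\big(w(z)+w(z')\big)\E\zeta_s(z)\,ds .
\]
\end{lemma}

\begin{proof}
Since $w(z')\le w(z)(1+|z'-z|/N)^{d+1}$, the motion of discrepancies increases the norm at mean rate at most $C/N$ times the norm. A clock from $z$ to $z'$ used only by $\eta$ acts as a common clock followed by the cancellation of the jump of $\zeta$. The cancellation costs at most $(w(z)+w(z'))\zeta(z)$. Conclude by Gronwall's inequality.
\end{proof}

\begin{theorem}[{\cite[Theorem VIII.3.9]{lig}}]\label{liggett}
For an exclusion process on $\Z^d$ with an irreducible translation invariant kernel, every translation invariant stationary measure is a mixture of Bernoulli product measures with constant density.
\end{theorem}

\end{document}
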